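# Low-temperature phase equilibria of polydisperse van der Waals fluids

Claude

*Autonomous unpublished manuscript*

## Abstract

The global phase equilibrium of the polydisperse van der Waals fluid is determined at low temperature, with no restriction on the number of phases. For arbitrary size and amplitude polydispersity, each zero-temperature phase contains at most two species, and a sharp criterion decides whether the fractionation is complete. With size or amplitude polydispersity alone, the fluid sorts into monodisperse fractions. When both are fully present it forms instead a continuum of binary phases, the largest particles being paired with the smallest. In both regimes we obtain the free energy up to $o(t)$, $t$ being the reduced temperature, and the Gaussian shape of the daughter distributions. The number of coexisting phases grows faster than $t^{-1/2}$.

## I. Introduction

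The particles of a colloidal dispersion are never identical, so that such a system is a mixture of infinitely many species. The phase rule then sets no limit on the number of coexisting phases, and one would like to know where the cascade of phase separations leads when the system is cooled. We study this question for the fluid phases of spherical particles within the van der Waals (vdW) approximation [1].

Bellier-Castella, Xu and Baus [2] introduced a family of vdW models in which an exponent $l$ controls the amplitude of the attractions and an exponent $n$ the size of the particles. They computed two-phase coexistences and critical points. Three-phase coexistences were later obtained for $(l,n)=(1,0)$ [3]. That model was chosen for its similarity to the model $(1,1)$, and the new phases were found to have a reduced polydispersity. Further phases can be located numerically by the moment method [4], and it has been noted that a vdW fluid can demix into arbitrarily many liquids [5]. A strong sensitivity to the largest particles has also been found [6]. As far as we know, the end of the cascade has not been determined. We obtain it here analytically, and find that the models $(1,0)$ and $(1,1)$ behave in opposite ways.

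At zero temperature the problem has the same form as that of optimal information disclosure in economics. When the objective is a product of two averages, the geometry of its solutions was described by Rayo and Segal [7] and by Kramkov and Xu [8]. Conditions for pairwise and nested solutions were given by Kolotilin, Corrao and Wolitzky [9]. The three models plotted in [2] are of this type at zero temperature, so the patterns found for them have counterparts in that literature. For general $(l,n)$ the energy is a sum of two such products. A duality theory is then available [10], but we know of no two-species rule. For $n=0$ the problem at positive temperature is related to rate-distortion theory [11], from which we borrow the idea of comparing with Gaussian distributions. The general two-species rule, the least-squares formula for the energy and the low-temperature solution of the fluid appear to be new.

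Sections II and III define the equilibrium problem and the model. Section IV shows that the parent distribution must be truncated. The zero-temperature problem is solved in section V, and its paired solution is described in section VI. Section VII treats positive temperatures, section VIII gives examples, and section IX concludes.

## II. Phase equilibrium with an arbitrary number of phases

Let $f(t,[\rho])$ be the free energy per unit volume of a uniform phase with density distribution $\rho(\sigma)$. A *state* is a probability measure $\omega$ on such distributions, which gives the fraction of the sample volume occupied by each phase. It must reproduce the parent:

$$\int\omega(d\rho)\,\rho(\sigma)=\rho_0(\sigma).\tag{1}$$

An empty phase, with $f=0$, is allowed as the limit of a dilute gas. An *equilibrium state* minimizes $\int f\,d\omega$ subject to (1), which excludes metastable coexistences. The number of phases $N$ is the number of points in the support of $\omega$, and may be infinite.

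Statements about "every phase" disregard sets of zero weight. We write $C$ for positive constants independent of $t$, and $X\asymp Y$ when $X/Y$ lies between two such constants.

## III. The polydisperse van der Waals fluid

### A. The free energy

In the reduced units of [2], and up to a term linear in $\rho$,

$$f=t\int d\sigma\,\rho\left\{\ln\frac{\rho}{E}-1\right\}-U[\rho],\qquad U=\frac12\iint d\sigma_1d\sigma_2\,(\sigma_1\sigma_2)^l(\sigma_1^n+\sigma_2^n)^3\rho(\sigma_1)\rho(\sigma_2).\tag{2}$$

Here $E=1-\phi$, where $\phi=\int v\rho\,d\sigma$ is the packing fraction and $v=\sigma^{3n}$. We allow any $l,n\ge0$, not both zero.

Put $u=\ln\sigma$ and describe a phase by $\phi$ and by its normalized composition by volume $\nu$, defined by $\phi\,\nu(u)du=v\rho\,d\sigma$. With $\kappa=l-3n/2$ and $\Delta=u_2-u_1$, we have $U=\phi^2Q$, where

$$Q=\iint K\,d\nu\,d\nu,\qquad K(u_1,u_2)=4e^{\kappa(u_1+u_2)}\cosh^3(n\Delta/2).\tag{3}$$

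Let $g(u)$ and $\phi_0<1$ be the composition and packing fraction of the parent. We weight each phase by the particle volume it contains, $\langle X\rangle=\phi_0^{-1}\int X\phi\,d\omega$. A state is then any weighted family of phases such that

$$\langle\nu\rangle=g,\qquad\langle1/\phi\rangle\le1/\phi_0,\tag{4}$$

the remaining volume being empty. Up to a term fixed by the parent, the free energy per unit particle volume is

$$F=\left\langle-\phi Q+tc\ln\frac{\phi}{E}+t\int du\,\frac{\nu}{v}\ln\nu\right\rangle,\qquad c=\int du\,\frac{\nu}{v}.\tag{5}$$

### B. The energy of mixing

The gain from mixing two species is measured by $D=2K(u_1,u_2)-K(u_1,u_1)-K(u_2,u_2)$, since

$$Q=\int K(u,u)\,d\nu+\frac12\iint D\,d\nu\,d\nu.\tag{6}$$

Explicitly, $D=8e^{\kappa(u_1+u_2)}B(\Delta)$ with $B=\cosh^3(n\Delta/2)-\cosh\kappa\Delta$. This can be rewritten as

$$D=[\chi(u_2)-\chi(u_1)]^2R(\Delta),\qquad\chi=\frac{e^{\kappa u}-1}{\kappa},\qquad R=\frac{4\kappa^2B}{\cosh\kappa\Delta-1},\tag{7}$$

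the case $\kappa=0$ being understood as a limit. We have $R(0)=-\gamma$, where

$$\gamma=4\kappa^2-3n^2=4l^2-12ln+6n^2.\tag{8}$$

The solution rests on the following property:

$$R(\Delta)\ge0\ \text{ and }\ z>\Delta\ge0\quad\Longrightarrow\quad R(z)>R(\Delta).\tag{9}$$

For $n=0$ there is nothing to prove, since $R<0$. For $n>0$ put $r=R(\Delta)\ge0$. The difference $R(z)-r$ has the sign of

$$\sum_{j\ge1}\left[A_j-(\kappa^2+r/4)\kappa^{2j-2}\right]\frac{z^{2j}}{(2j)!},\qquad A_j=\tfrac14(3n/2)^{2j}+\tfrac34(n/2)^{2j}.$$

The $A_j$ are strictly log-convex and $A_0=1$, so $A_{j+1}/A_j>A_j^{1/j}$. If the $j$-th coefficient is non-negative, then $A_j\ge\kappa^{2j}$. Hence $A_{j+1}>\kappa^2A_j$, and the next coefficient is positive.

When $\Delta=0$ the first coefficient vanishes, and (9) follows. When $\Delta>0$ the series vanishes at $z=\Delta$, so there is a first non-negative coefficient, of index $j_0$. The series divided by $z^{2j_0}$ is strictly increasing, and (9) follows again.

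For $u_1\le u_2$ define $d=\sqrt{\max(D,0)}$. The increments of $\chi$ are additive, so (7) and (9) give, for $u_1<u_2<u_3$,

$$d(u_1,u_3)\ge d(u_1,u_2)+d(u_2,u_3),\tag{10}$$

with strict inequality whenever $d(u_1,u_3)>0$.

## IV. The parent phase distribution

The parents used in [2] are of Schulz-Zimm (SZ) or log-normal (LN) form and extend to $\sigma=\infty$. Scaling estimates [6] indicate that such tails are dangerous. We first make this precise.

Consider a state with finitely many phases and finite free energy. By (1), one of its phases obeys $\int_S^{S+1}\rho\ge\int_S^{S+1}\rho_0$ for infinitely many integers $S$. For these $S$ put $m_S=\int_S^{S+1}v\rho\,d\sigma$ and $\lambda=E[\rho]/4$, and let

$$\tilde\rho=(1+\lambda)\rho+(\lambda/m_S)\,\rho\,\mathbf 1_{[S,S+1]}.$$

Then $E[\tilde\rho]\ge E[\rho]/2$. Since $\tilde\rho/\rho$ is bounded, a small volume fraction $\varepsilon$ of $\tilde\rho$ can be split off from $\rho$. The free energy density changes by $\varepsilon\Omega+o(\varepsilon)$, where $\Omega$ is the height of $f(t,[\tilde\rho])$ above the tangent plane at $\rho$:

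$$\Omega=t\int d\sigma\left\{\tilde\rho\ln(\tilde\rho/\rho)-\tilde\rho+\rho\right\}-U[\tilde\rho-\rho]+O(1).\tag{11}$$

The last term comes from the excluded volume and stays bounded as $S\to\infty$.

The integral in (11) is at most $C+CS^{-3n}\ln(1/m_S)$. Here $\ln(1/m_S)$ is $O(S)$ for a SZ parent and $O(\ln^2S)$ for a LN parent. The cross term between the two parts of $\tilde\rho-\rho$, and the self term of the second part, give $U[\tilde\rho-\rho]\ge C^{-1}\max(S^l,S^{2l-3n})$. Hence $\Omega<0$ for large $S$ under the following conditions.

**Result 1.** *Let $l>0$. For an untruncated LN parent, no state with finitely many phases is an equilibrium state, at any $t>0$ and any density. The same holds for an untruncated SZ parent if $\max(l+3n,2l)>1$.*

For $l=1$, the diagrams of [2,3] can therefore describe global equilibria only if the parent is truncated. From now on $g$ is an arbitrary continuous, positive density on a finite interval $a\le u\le b$.

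Equilibrium states then exist. Viewed as measures, the distributions with $\phi\le1$ form a weakly compact set. The functional $f$, taken as $+\infty$ for singular distributions and for $E=0$, is lower semicontinuous and bounded below. The constraint (1) is closed.

Two regimes will be singled out. In the *sorting regime*,

$$\cosh\kappa(b-a)>\cosh^3[n(b-a)/2].\tag{12}$$

By (9), this means that $R<0$ on $[0,b-a]$. It holds for every parent if $l=0$ or $l\ge3n$, and for sufficiently narrow parents whenever $\gamma>0$.

In the *pairing regime* $\gamma<0$, that is,

$$\frac{3-\sqrt3}{2}<\frac ln<\frac{3+\sqrt3}{2}.$$

Then $R>0$ everywhere, whatever the parent.

## V. The solution method

At $t=0$, (5) requires $\phi=1$. A *ground state* is thus a weighted family of probability measures $\nu$ that maximizes $\langle Q\rangle$ subject to $\langle\nu\rangle=g$. We denote the maximum by $Q_0$.

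### A. A least-squares problem

Call a function $y(u)$ *admissible* if

$$y(u_2)-y(u_1)\ge d(u_1,u_2)\qquad\text{for all }u_1<u_2.\tag{13}$$

For such a function $W=[y(u_2)-y(u_1)]^2-D$ is non-negative, and hence so is

$$G=\left(\int y\,d\nu\right)^2+\frac12\iint W\,d\nu\,d\nu.\tag{14}$$

Substituting in (6), we find for every state

$$\langle Q\rangle=\int du\,g\,[K(u,u)+y^2]-\langle G\rangle.\tag{15}$$

We now show that $\langle G\rangle=0$ is attained for a suitable $y$.

First replace $g$ by masses $g_j>0$ on a finite grid, and minimize $\frac12\sum g_jy_j^2$ subject to (13). There are Lagrange multipliers $\pi_{ij}\ge0$ ($i<j$), non-zero only where (13) is an equality, such that

$$g_jy_j=\sum_{i<j}\pi_{ij}-\sum_{k>j}\pi_{jk}.$$

Draw a link $i\to j$ when $\pi_{ij}>0$. If $i\to j\to k$, then $d_{ik}\le y_k-y_i=d_{ij}+d_{jk}$. By (10) all three distances vanish, so $y_i=y_j=y_k$.

A point with $y_j>0$ has an incoming link. If it also had an outgoing link, its predecessor would have the same $y$ and an outgoing link. This could be repeated indefinitely, which is impossible on a finite grid. Points with $y>0$ thus have only incoming links and, by symmetry, points with $y<0$ have only outgoing ones. A point with $y=0$ has links of both kinds or none, so it is linked only to points with $y=0$.

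For each link with $y_i<0<y_j$, form a phase from a volume $\pi_{ij}/|y_i|$ of species $i$ and a volume $\pi_{ij}/y_j$ of species $j$. Leave the species with $y=0$ pure. This uses up exactly the masses $g_j$, and each phase has $G=0$. Moreover $|y_j|\le d(a,b)$.

Now refine the grid. By Helly's theorem, the monotone bounded functions $y$ converge along a subsequence at all continuity points of the limit. The limit is admissible because $d$ is continuous. The states converge weakly along a further subsequence, and $Q$ is continuous, so $\langle G\rangle=0$ in the limit. Therefore

$$Q_0=\int du\,g\,K(u,u)+\min_{y\ \mathrm{admissible}}\int du\,g\,y^2.\tag{16}$$

The minimizer is unique almost everywhere by strict convexity, and $y$ denotes it from now on. By (15), the ground states are exactly the states in which every phase has $G=0$.

### B. The two-species rule

Suppose a phase with $G=0$ is not concentrated on two points. Then there are $u_1<u_2<u_3$ for which $W$ vanishes on all three pairs. On these pairs $D\ge0$ and (13) is an equality, so (10) is an equality too. But $R(u_2-u_1)\ge0$ implies $d(u_1,u_3)>0$ by (9), which makes (10) strict. Hence a phase contains at most two species. Since $g$ has no atoms, no single phase has positive weight.

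If $R(b-a)\le0$, then $R<0$ on $[0,b-a)$ and $y=0$. The condition $G=0$ then leaves only pure phases. If $R(b-a)>0$, then $y$ cannot vanish almost everywhere. By (16), pure phases alone are then not optimal.

### C. The limit $t\to0$

Divide $[a,b]$ into small bins. In a ground state, replace each $\nu$ by the density that has the same mass in each bin and is proportional to $g$ there. This preserves $\langle\nu\rangle=g$, changes $Q$ arbitrarily little and gives bounded densities. Taking $E=t$, we obtain $\min F\le-Q_0+o(1)$.

On the other hand, (4) gives $\langle|\ln\phi|\rangle\le\ln(1/\phi_0)$, so that $F\ge-\langle\phi Q\rangle-Ct$ for every state. Weak limits of equilibrium states as $t\to0$ are therefore ground states. Their number of phases must diverge, because a limit of states with at most $N$ phases has at most $N$ phases.

**Result 2.** *For all $(l,n)$ and all truncated parents, the ground-state energy is given by (16). Every ground state is a continuum of phases, each containing at most two species. All phases are pure if and only if $\cosh\kappa(b-a)\ge\cosh^3[n(b-a)/2]$. As $t\to0$, the equilibrium states approach the set of ground states and $N\to\infty$.*

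## VI. The paired ground state

### A. The pairing rule

Let $\gamma<0$. The formula $d=[\chi(u_2)-\chi(u_1)]\sqrt R$ then extends $d$ to a smooth antisymmetric function. For $u_1<u_2$, differentiation gives

$$M\equiv-\partial_1\partial_2d=\frac{e^{\kappa(u_1+u_2)/2}H}{\sqrt2\,B^{3/2}},\qquad H=2BB''-B'^2-\kappa^2B^2.\tag{17}$$

We have $H(0)=0$ and $H'=2B(B'''-\kappa^2B')$. Using $\sinh3z\ge3\sinh z$,

$$B'''-\kappa^2B'=\frac{3n}{8}\left[\left(\frac{9n^2}{4}-\kappa^2\right)\sinh\frac{3n\Delta}{2}+\left(\frac{n^2}{4}-\kappa^2\right)\sinh\frac{n\Delta}{2}\right]\ge\frac{3n}{8}(7n^2-4\kappa^2)\sinh\frac{n\Delta}{2}.$$

The last factor $7n^2-4\kappa^2$ is positive. Since $B\asymp\Delta^2$, it follows that $H\asymp\Delta^4$ and $M\asymp\Delta$.

The function $y$ is strictly increasing by (13), and $\int gy=0$ because $G=0$. It therefore changes sign at an interior point $u_0$. Every phase consists of two species $u_1<u_0<u_2$ for which (13) is an equality.

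These pairs are nested. Indeed, suppose that two of them satisfy $u_1<\tilde u_1<u_2<\tilde u_2$. Then

$$d(u_1,\tilde u_2)+d(\tilde u_1,u_2)-d(u_1,u_2)-d(\tilde u_1,\tilde u_2)=\int_{u_1}^{\tilde u_1}\!\int_{u_2}^{\tilde u_2}M>0,$$

whereas (13) makes the left side non-positive.

Summing $\int y\,d\nu=0$ over the phases lying inside a given pair yields $\int_{u_1}^{u_2}gy=0$. Each species $u$ is thus paired with the unique species $u^*$ on the other side of $u_0$ such that

$$q(u^*)=q(u),\qquad q(u)=\int_{u_0}^ugy.\tag{18}$$

In particular $a^*=b$. The condition $\int y\,d\nu=0$ also fixes the volume share of $u$ in its phase:

$$x(u)=\frac{|y(u^*)|}{|y(u)|+|y(u^*)|}.$$

The ground state is therefore unique.

The equality $y(u^*)-y(u)=d(u,u^*)$ holds for almost every $u<u_0$. Its right side is continuous, and the two terms on its left are monotone in the same direction. Hence it holds throughout and $y$ has no jumps, once we define $y(a)$ and $y(b)$ by continuity. For $u,z>u_0$, this equality and (13) give

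$$d(u^*,z)-d(u^*,u)\le y(z)-y(u)\le d(z^*,z)-d(z^*,u),$$

and similarly below $u_0$. It follows that

$$y'(u)=\partial_2d(u^*,u).\tag{19}$$

Also $y'(u)\ge\partial_2d(u,u)>0$ by (13). Thus $|y|\asymp|u-u_0|$, the variable $s=\sqrt q$ satisfies $|s'|\asymp1$, and $x\asymp1$.

**Result 3.** *In the pairing regime the ground state is unique. It consists of the nested binary phases $(u,u^*)$, with volume shares $x(u)$ and $1-x(u)$, which obey (18) and (19). The smallest species is paired with the largest.*

### B. The stiffness of the phases

At positive temperature we shall need the estimate

$$W(u_1,u_2)\asymp[q(u_1)-q(u_2)]^2.\tag{20}$$

For $u_1<u_2$ put $\Gamma=y(u_2)-y(u_1)-d$, so that $W=\Gamma\,[y(u_2)-y(u_1)+d]$. Write $s_i=s(u_i)$. By (19),

$$\partial_2\Gamma(u_1,z)=\int_{z^*}^{u_1}d\tilde z\,M(\tilde z,z).$$

If $u_0\le u_1<u_2$, this derivative is $\asymp s(z)^2$. Integrating from $z=u_1$ gives $\Gamma\asymp s_2^3-s_1^3$, while the second factor of $W$ is $\asymp s_2-s_1$. The case $u_1<u_2\le u_0$ follows by reflection.

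If $u_1<u_0<u_2$, we integrate from $z=u_1^*$, where $\Gamma=0$. Since now $M\asymp s(\tilde z)+s(z)$, we get $\Gamma\asymp(s_1-s_2)^2(s_1+s_2)$, while the second factor is $\asymp s_1+s_2$. In each case $W\asymp(s_1^2-s_2^2)^2$, which is (20).

For $q>0$, the ratio $w$ of the two sides of (20) extends continuously to coincident and to paired species. From (7) and from the double integral for $\Gamma$,

$$w(u,u)=\frac{y'(u)^2+\gamma e^{2\kappa u}}{q'(u)^2},\qquad w(u,u^*)=\frac{d(u,u^*)\,M(u,u^*)}{|q'(u)\,q'(u^*)|}.$$

We define the *stiffness* of species $u$ by

$$k(u)=q'(u)^2\left[x\,w(u,u)+(1-x)\,w(u,u^*)\right].\tag{21}$$

By (20), $k\asymp q'^2$.

In the sorting regime we have $y=0$, and we set $q(u)=\int_a^ug$, $x=1$ and $k=\gamma e^{2\kappa u}$. Then (20) and (21) hold again, by (7). In both regimes the ground-state phases are labelled by $q$. We call *branches* the one or two intervals on which $q$ is monotone.

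## VII. Low-temperature analysis of the free energy

We now treat the two regimes together. Let $Q_u$ and $c_u$ be the values of $Q$ and $c$ in the ground-state phase containing $u$, and put

$$\psi(u)=1+\ln\frac{x\,Q_u}{c_u}+\frac12\ln\frac{vk}{\pi}.\tag{22}$$

Note that $e^\psi\asymp|q'|$. To an arbitrary phase we associate

$$L=\frac{G+QE}{t}-c\ln\frac Et+\int du\,\frac\nu v\left[\ln(\sqrt t\,\nu)-\psi\right].\tag{23}$$

Equations (5) and (15) then give the exact relation

$$F=-Q_0+t\int du\,\frac gv\left[\frac32\ln\frac1t+\psi\right]+t\,\langle L+c\ln\phi\rangle.\tag{24}$$

We will show that the last average tends to zero at equilibrium.

### A. Lower bounds for a single phase

Let $\bar q=\int q\,d\nu$. By (20), $\int(q-\bar q)^2d\nu\le CG$. We use $\nu\ln(\nu/\zeta)\ge-\zeta$ with

$$\zeta=t^{-1/2}\exp\left[\psi-\varepsilon(q-\bar q)^2/t\right].$$

Since $e^\psi\asymp|q'|$, the integral of $\zeta$ is bounded uniformly in $t$. For a small fixed $\varepsilon$, the integral in (23) is thus at least $-C-G/2t$. The terms in $E$ are at least $QE/2t-C$. Hence, for every phase,

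$$L\ge\frac{G+QE}{2t}-C.\tag{25}$$

Next consider a sequence of phases with $t\to0$, with $L$ bounded above and with $\bar q$ tending to a positive limit. Let $u_i$ be the point of branch $i$ with label $\bar q$, and describe the part of $\nu$ on that branch by the variable $\xi=(u-u_i)/\sqrt t$.

By (25) the second moments in $\xi$ are bounded, and $\int y\,d\nu\to0$. Along a subsequence, the rescaled parts therefore converge weakly to $x_i\mu_i$, where the $\mu_i$ are probability measures. An index $i$ denotes the value at the limit of $u_i$. Also $QE/(ct)$ converges along a subsequence to some $z\in(0,\infty)$.

Fatou's lemma and (21) give

$$\liminf\frac Gt\ge\frac12\sum_{i,j}x_ix_jw_{ij}\iint(q_i'\xi_1-q_j'\xi_2)^2\,d\mu_i\,d\mu_j\ge\sum_ix_ik_i\operatorname{Var}\mu_i.$$

Entropy is lower semicontinuous under weak convergence with bounded second moments, and $-\psi$ is lower semicontinuous and bounded below. The lower limit of the integral in (23) is therefore at least

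$$\sum_i\frac{x_i}{v_i}\left[\ln x_i+\int\mu_i\ln\mu_i-\psi_i\right].$$

Adding these bounds, and using (22) and $c\to\sum_ix_i/v_i$, we obtain

$$\liminf L\ge\sum_i\frac{x_i}{v_i}\left[\mathcal D_i+z-1-\ln z\right]\ge0.\tag{26}$$

Here $\mathcal D_i$ is the relative entropy of $\mu_i$ with respect to the Gaussian of the same mean and of variance $1/(2v_ik_i)$.

### B. A trial state

Divide the range of $q$ into cells of equal length $\varepsilon$. For each cell and each branch, let $\theta_i\asymp1$ be the value of $q'^2/(2vk)$ at the midpoint. Let $P_i(r,q)$ be the Gaussian kernel of variance $t\theta_i$, reflected at the ends of the cell. It is symmetric, has unit integral and has second moment at most $t\theta_i$ about either argument. For small $t$ it is bounded by $C/\sqrt t$.

To each $r$ in the cell we assign a phase, which receives from branch $i$ the particle volume $g(u)P_i(r,q(u))\,du\,dr$. We give it the free volume $E=tc/Q$. The constraints (4) then hold for small $t$.

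In the pairing regime $gy\,du=dq$, so the two branches make opposite contributions to $\int y\,d\nu$. Thus $\int y\,d\nu=0$ exactly, in both regimes. The weight of the phases per unit $r$ is bounded below, because $g/|q'|$ is. Hence $\sqrt t\,\nu\le C$, and

$$L\le C\int d\nu\left[1+\big|\ln|q'|\big|+(q-r)^2/t\right].$$

The cell containing $q=0$ therefore contributes at most $C\int_{q<\varepsilon}g\,(1+|\ln|q'||)\,du$ to $\langle L\rangle$. This tends to zero with $\varepsilon$.

In the other cells $L$ is bounded as $t\to0$. For interior $r$, the rescaled peaks become centred Gaussians of variance $\theta_i/q_i'^2$. By dominated convergence, $L$ tends to the middle expression of (26), with $z=1$. That expression is bounded uniformly in $r$ and $\varepsilon$, and tends to zero with $\varepsilon$ for each $r>0$.

Letting first $t$ and then $\varepsilon$ tend to zero, and using $\ln\phi\le0$, we conclude that equilibrium states satisfy

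$$\limsup_{t\to0}\,\langle L+c\ln\phi\rangle\le0.\tag{27}$$

### C. The equilibrium state

Since $\langle|\ln\phi|\rangle$ is bounded, (25) and (27) imply $\langle G+E\rangle=O(t)$. From $|\ln\phi|\le E/\sqrt\phi$, (4) and the Schwarz inequality, we then get $\langle c\ln\phi\rangle\to0$.

By Markov's inequality, the phases with $\bar q<\varepsilon$ have total weight at most $2\int_{q<2\varepsilon}g$. On these phases $L\ge-C$ by (25). On the others, (26) shows that $L\ge-o(1)$ uniformly. The negative part of $L$ thus has vanishing average, and (27) yields

$$\langle|L|\rangle\to0.$$

Hence $L\to0$ outside a family of phases of vanishing weight. For the remaining phases, which we call *typical*, (26) forces $z=1$ and $\mathcal D_i=0$.

It also forces equality in the bound on $G/t$. In the sorting regime $W\asymp(u_1-u_2)^2$, so this equality makes $\xi^2$ uniformly integrable. The variance of $u$ in a typical phase is then $(1+o(1))\,t/(2vk)$. To leading order this variance equals $I-1$, where $I$ is the polydispersity index of the phase, and $vk=\gamma\sigma^{2l}$.

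### D. The number of phases

Fix a closed interval $J$ in the interior of one branch, and a number $\delta>0$. Choose a Schwartz function $\beta\ge0$ that has a compactly supported Fourier transform and satisfies $\beta\ge1$ on $[-1,1]$.

Lay a grid of spacing $\delta\sqrt t$ on $J$. For each typical phase with a peak centred in $J$, mark the nearest grid point. At most $N$ points are marked.

For a marked point $u_j$, let $\beta_j$ be the function whose convolution with the Gaussian of variance $1/[2v(u_j)k(u_j)]$ equals $\beta(\xi/\delta)$. It is obtained by dividing Fourier transforms. For fixed $\delta$ the $\beta_j$ form a bounded family of Schwartz functions, and $\int\beta_j=\delta\int\beta$. Put

$$\vartheta(u)=\sum_{j\ \mathrm{marked}}\beta_j\!\left(\frac{u-u_j}{\sqrt t}\right).$$

As a function of $u/\sqrt t$, $\vartheta$ is bounded and Lipschitz uniformly in $t$. For a typical phase whose peak on this branch is centred at $\hat u$, we therefore have

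$$\int\vartheta\,d\nu=x\sum_{j\ \mathrm{marked}}\beta\!\left(\frac{\hat u-u_j}{\delta\sqrt t}\right)+o(1).$$

The sum is non-negative, and it is at least one when $\hat u\in J$. Averaging over all phases gives

$$\int\vartheta g\ge\int_Jg-o(1).$$

On the other hand, $g$ is continuous and the grid has $O(t^{-1/2})$ points. Direct integration therefore gives

$$\int\vartheta g\le C\delta N\sqrt t+o(1),$$

with $C$ independent of $\delta$. As $\delta$ is arbitrary, $N\sqrt t\to\infty$.

**Result 4.** *In the sorting and pairing regimes, for any parent packing fraction $0<\phi_0<1$, the equilibrium free energy as $t\to0$ is*

$$F=-Q_0+t\int du\,\frac gv\left[1+\ln\frac{x\,Q_u}{t\,c_u}+\frac12\ln\frac{vk}{\pi t}\right]+o(t).\tag{28}$$

*All but a vanishing fraction of the particles belong to liquids with free volume $E\simeq tc/Q$. These liquids have one peak in the sorting regime and two paired peaks in the pairing regime. The peak at $u$ is asymptotically Gaussian in $\ln\sigma$, with variance $t/[2v(u)k(u)]$ and volume share $x(u)$. In the sorting regime, the phase of mean size $\sigma$ has*

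$$I-1\simeq\frac{t}{2\,(4l^2-12ln+6n^2)\,\sigma^{2l}}.\tag{29}$$

*In both regimes $N\sqrt t\to\infty$.*

## VIII. Some typical phase behaviors

### A. Size polydispersity alone

For $(l,n)=(0,1)$ we have $\gamma=6$, and (12) holds for every parent. The fluid sorts into narrow fractions with $I-1\simeq t/12$. This value depends neither on the parent nor on the fraction considered.

### B. Amplitude polydispersity alone

For $(l,n)=(1,0)$ we have $\gamma=4$, and (12) again holds for every parent. Now $I-1\simeq t/(8\sigma^2)$. The narrowing observed at the three-phase level in [3] thus ends in complete fractionation.

### C. Size and amplitude polydispersity

For $(l,n)=(1,1)$ we have $\gamma=-2$, and

$$d=\frac{(\sigma_2-\sigma_1)\sqrt{\sigma_1+\sigma_2}}{\sigma_1\sigma_2}.$$

Every parent, however narrow and even if monomodal, separates into *bimodal* liquids. Their polydispersity indices do not tend to one, and the outermost pairs span the whole size range of the parent. Unlike particles gain energy by mixing, but by (10) this gain increases so quickly with their size difference that a homogeneous mixture is not optimal.

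For $n=1$, the change from sorting to pairing in narrow parents occurs at $l=(3-\sqrt3)/2\approx0.634$.

The pairing is explicit when $l=3n/2$ and $g$ is symmetric about the midpoint of $[a,b]$. An example is $(l,n)=(1,2/3)$ with a LN parent truncated symmetrically about the maximum of $g$. Reflection symmetry and uniqueness then give $u_0=(a+b)/2$, $u^*=2u_0-u$ and $x=1/2$. Each phase contains equal volumes of two species, and the product of their sizes is the same in all phases.

## IX. Conclusions

We have determined the end of the fractionation cascade of the polydisperse vdW fluid. For all exponents and all truncated parents, a zero-temperature phase holds at most two species, and the energy follows from a least-squares problem. For the three models of [2], and throughout the sorting and pairing regimes, we also obtained the low-temperature free energy and daughter distributions. The number of phases eventually exceeds any fixed multiple of the size range divided by the peak width.

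These results are asymptotic. They do not give the temperatures of the individual transitions or the exact growth rate of $N$. Between the two regimes, that is, for wide parents with $\gamma>0$ and $0<l<3n$ and on the borderlines, Result 2 applies but we have not derived the analogue of Result 4. Finally, as in [2], solid phases are not included, and in a real dispersion they may pre-empt part of the cascade.
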